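\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\la}{\mathcal L_a}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Threshold solutions in the whole Hardy range]{Threshold solutions of the energy critical NLS with inverse square potential in the whole Hardy range}
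\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing energy critical NLS with an attractive inverse square potential, in every dimension $d\ge3$ and for every coupling constant above the Hardy constant. Consider a solution with the energy of the ground state $W$. If its kinetic energy is below that of $W$, it scatters in both time directions or is, up to symmetries, one special solution $W^-$. No radial or compactness hypothesis is made. If its kinetic energy is above that of $W$, and the data are radial (possibly of infinite mass) or of finite variance, it blows up in finite time in both directions or is a second special solution $W^+$, which itself blows up in finite negative time. Near the Hardy constant even local existence was open. The proof estimates time differences of the solution in place of its spatial derivatives.
\end{abstract}
\maketitle

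\section{Introduction}

Let $d\ge3$, $-(\frac{d-2}2)^2<a<0$, and let $\la=-\Delta+\frac a{|x|^2}$ be the Friedrichs extension. Put $p=\frac4{d-2}$, $q=p+2$ and $F(z)=|z|^pz$. This paper is about the problem
\begin{equation*}\tag{NLS$_a$}
i\partial_tu=\la u-F(u),\qquad u(0)=u_0\in\dot H^1(\R^d).
\end{equation*}
By Hardy's inequality, $\|f\|_a=\|\la^{1/2}f\|_2$ is an equivalent norm on $\dot H^1$. A \emph{solution} is a function $u\in C(I;\dot H^1)$ that satisfies the equation in distributions. It \emph{scatters forward} if it exists for all large $t$ and $e^{it\la}u(t)$ converges in $\dot H^1$ as $t\to\infty$. The energy is $E(f)=\frac12\|f\|_a^2-\frac1q\|f\|_q^q$. The ground state, which solves $\la W=F(W)$, is
\begin{equation}\label{W}
W(x)=[d(d-2)\beta^2]^{\frac{d-2}4}\Bigl(\frac{|x|^{\beta-1}}{1+|x|^{2\beta}}\Bigr)^{\frac{d-2}2},\qquad \beta=\sqrt{1+\tfrac{4a}{(d-2)^2}}\in(0,1).
\end{equation}
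We write $K_W=\|W\|_a^2$, and $W_0$, $E_0$ for the ground state and the energy when $a=0$.

For $a=0$, Kenig and Merle \cite{KM} identified the ground state as the scattering threshold, and Duyckaerts and Merle \cite{DM} classified the radial solutions at its energy; see \cite{LZ} for high dimensions. Nonradial threshold solutions with smaller kinetic energy were treated in \cite{SZ1,MMMZ,CW}. For larger kinetic energy, Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} recently treated radial data of infinite mass and data of finite variance. From the free theory we need one result.

\begin{theorem}[\cite{KV} for $d\ge5$, \cite{Do} for $d=4$, \cite{SZ2,CH} for $d=3$]\label{thm:free}
Let $a=0$. If $E_0(u_0)<E_0(W_0)$ and $\|\nabla u_0\|_2<\|\nabla W_0\|_2$, then there is a global solution with data $u_0$, and it scatters in both time directions.
\end{theorem}

For $a<0$, the local theory of Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} requires $\beta>\frac2{d+2}$. For smaller $\beta$ the ground state is not locally in $L^{2(d+2)/(d-2)}$, so the usual scattering norm cannot be used. Scattering below $E(W)$ is known for $\beta>\frac2{d+2}$ when $4\le d\le6$, and when $d=3$ with radial data \cite{Y1,Y2,YZ}. Repulsive potentials are studied in \cite{MSYZ}.

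The closest work to ours is that of Yang, Zeng and Zhang \cite{YZZ}. They classify solutions of energy $E(W)$ for $d=3,4,5$ and $\beta>\frac4{d+2}$, which for $d=3$ means $a>-\frac14+\frac4{25}$. When $d=3$ and $\|u_0\|_a<\|W\|_a$, they assume that the data are radial or that the orbit is precompact modulo scaling. When $\|u_0\|_a>\|W\|_a$, they assume that the data are both radial and of finite mass.

All the results below hold for \emph{every} $d\ge3$ and \emph{every} $a\in(-(\frac{d-2}2)^2,0)$. The words ``up to symmetries'' refer to phase rotation, scaling and time translation. Time reversal is written $u^\dagger(t)=\overline{u(-t)}$.

\begin{theorem}\label{thm:local}
Each $u_0\in\dot H^1$ launches a unique maximal solution, on an interval $(-T_*,T^*)$. It conserves the energy, and also the mass if $u_0\in L^2$.
\end{theorem}

\begin{theorem}\label{thm:Wpm}
There are $e_0>0$ and radial solutions $W^\pm$ of energy $E(W)$ such that
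\[
\|W^-\|_a<\|W\|_a<\|W^+\|_a,\qquad \|W^\pm(t)-W\|_{H^1}\le Ce^{-e_0t}\quad(t\ge0).
\]
Any solution that tends to $W$ in $\dot H^1$ as $t\to\infty$, at whatever rate, is $W$ or a time translate of $W^\pm$. The solution $W^-$ is global and scatters backward, while $T_*(W^+)<\infty$.
\end{theorem}

Our main result is the classification.

\begin{theorem}\label{thm:main}
Let $u$ be a maximal solution with $E(u)=E(W)$.
\begin{itemize}
\item[a)] If $\|u_0\|_a=\|W\|_a$, then $u=W$ up to symmetries.
\item[b)] If $\|u_0\|_a<\|W\|_a$, then $u$ is global. Either it scatters in both directions, or $u$ or $u^\dagger$ equals $W^-$ up to symmetries.
\item[c)] If $\|u_0\|_a>\|W\|_a$, and $u_0$ is radial or $|x|u_0\in L^2$, then either $T_*+T^*<\infty$, or $u$ or $u^\dagger$ equals $W^+$ up to symmetries.
\end{itemize}
\end{theorem}

We expect c) to hold for all data, but we do not prove this. To our knowledge it is open even for $a=0$; finite time blow-up with neither symmetry nor decay is known for scaling indices $0<s_c\le\frac12$ \cite{LY}. For general data we obtain the following. Set
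\[
K_*=K_W\min\bigl\{(\tfrac d{d-2})^{\frac{d-2}2},\ \beta^{1-d}\bigr\}>K_W.
\]

\begin{theorem}\label{thm:general}
Let $u$ be a maximal solution.
\begin{itemize}
\item[a)] If $E(u)\le E(W)$ and $\sup_{0\le t<T^*}\|u(t)\|_a^2<K_*$, then $T^*=\infty$, and $u$ either scatters forward or equals $W$, $W^-$ or $W^+$ up to symmetries. In particular, $u$ is global and scatters in both directions if $E(u)<E(W)$ and $\|u_0\|_a<\|W\|_a$.
\item[b)] If $E(u)=E(W)$, $\|u_0\|_a>\|W\|_a$, $u_0\in L^2$ and $T^*=\infty$, then either $u=W^+$ up to symmetries, or $u$ concentrates in infinite time:
$\lim_{h\to\infty}\sup_{t\ge0}\int_{|u(t)|>h}|u(t)|^q\,dx>0$.
\end{itemize}
\end{theorem}

\begin{remark}
1. $W^+$ has finite mass exactly when $W$ does, that is, when $(d-2)\beta>2$. Otherwise, and in particular for $d=3,4$, every finite mass solution in Theorem \ref{thm:main} c) has finite lifespan.

2. The case $d=3$ of Theorem \ref{thm:free} is contained in recent preprints. That theorem enters only in Proposition \ref{prop:compact}, and only for nonradial solutions. Theorems \ref{thm:local}, \ref{thm:Wpm} and \ref{thm:main} c) do not depend on it.
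\end{remark}

We now describe the proof. The restrictions on $a$ in earlier work come from differentiating $F(u)$ in space near the origin. The equation is invariant under time translation, so $u(t+h)-u(t)$ solves a linear equation with a potential of size $|u|^p$, and Strichartz estimates in $L^2$ apply to it for all $a$. Trading space for time regularity goes back to Kato \cite{Ka} and Pecher \cite{Pe}. In Section 3 we combine it with weak limits to get a local theory. The scattering norm is replaced by the time integral of a height $\Lambda(u(t))$, which resembles the dissipation wavenumber of \cite{CS}.

Sections 4--6 concern the neighborhood of $W$. We transfer the exponential trichotomy of the linearized flow, which \cite{YZZ} obtain in $\dot H^1$ from \cite{LiZe}, to $L^2$. There the nonlinear remainder is Lipschitz in all dimensions. The modulation equations are replaced by a bound for $\partial_tu$ in $\dot H^{-1}$.

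Sections 7--9 follow the Virial strategy of \cite{DM,YZZ}. Compactness is obtained by the method of \cite{KM}, but we count bubbles in weak limits (compare \cite{DKM}) and so need no stability theory. The radial argument uses an exterior Hardy mass, as do Merle and Rapha\"el \cite{MR} and, for the present question with $a=0$, the authors of \cite{MMYZZ}. The first constant in $K_*$ also comes from \cite{MMYZZ}, where the free analogue of Theorem \ref{thm:general} a) is proved for $d\ge5$. Theorem \ref{thm:general} b) is modelled on \cite{DWZ}. Three technical proofs are in the Appendix.

\section{Preliminaries}

\textbf{Notation.} We use the real pairing $\langle f,g\rangle=\re\int f\bar g$. The norm dual to $\|\cdot\|_a$ is $\|\cdot\|_{-1}$, so that
\begin{equation}\label{interp}
\|f\|_2^2\le\|f\|_a\|f\|_{-1}.
\end{equation}
Let $G_{x_0,\lambda}f(x)=\lambda^{\frac{d-2}2}f(x_0+\lambda x)$, and let $\bg$ stand for any operator $e^{i\theta}G_{0,\lambda}$. Put
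\[
\Sigma=\{f:E(f)=E(W)\},\qquad \bd(f)=\bigl|\|f\|_a^2-K_W\bigr|,\qquad \cK(f)=\|f\|_a^2-\|f\|_q^q.
\]
The letter $H$ denotes $\la$, a translate of $\la$, or $-\Delta$. The corresponding norm and energy are $\|f\|_H$ and $E_H$. The constant $C_S$ satisfies $\|f\|_q\le C_S\|f\|_H$ for all these $H$.

\medskip
\textbf{Variational property of $W$.}

\begin{lemma}[{\cite[Section 7]{KMVZZ}}]\label{lem:sob}
We have $\|f\|_q^q\le K_W^{-p/2}\|f\|_a^q$, with equality exactly for the multiples of $\bg W$. Also $\|W\|_q^q=K_W=dE(W)$.
\end{lemma}

Formula \eqref{W} gives $K_W=\beta^{d-1}\|\nabla W_0\|_2^2$. Hence $K_*\le\|\nabla W_0\|_2^2$ and $E(W)<E_0(W_0)$. We will use the identity $\cK(f)=\frac2{d-2}(dE(f)-\|f\|_a^2)$ and two consequences of the lemma.
\begin{itemize}
\item[(V1)] If $f\ne0$, $E(f)\le E(W)$, and either $\cK(f)=0$ or $\|f\|_a^2=K_W$, then $f=\bg W$.
\item[(V2)] If $B^2<K_*$, then $E_H(f)\ge c_B\|f\|_H^2$ whenever $\|f\|_H\le B$, with $c_B>0$.
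\end{itemize}

\medskip
\textbf{Strichartz estimate.} Let $S(I)=L^\infty(I;L^2)\cap L^2(I;L^q)$, and recall that $L^{q'}\subset L^{q',2}$.

\begin{lemma}[\cite{KT,BPST,BM}]\label{lem:str}
If $i\partial_tz=Hz+f$ on $I\ni t_0$, then
\[
\|z\|_{S(I)}\le C\bigl(\|z(t_0)\|_2+\|f\|_{L^2(I;L^{q',2})+L^1(I;L^2)}\bigr),\qquad C=C(d,a).
\]
\end{lemma}

\medskip
\textbf{Weak solutions and frames.} A \emph{weak solution} is a distributional solution of $i\partial_tu=Hu-F(u)$ that is bounded in $\dot H^1$ on compact time intervals. Its time derivative is then bounded in $\dot H^{-1}$. So it is weakly continuous, it obeys Duhamel's formula, and by \eqref{interp}
\begin{equation}\label{holder}
\|u(t)-u(s)\|_2^2\le C|t-s|,
\end{equation}
where $C$ depends only on the $\dot H^1$ bound.

A \emph{frame} is a sequence $(t_n,x_n,\lambda_n)$, and we write $G_n=G_{x_n,\lambda_n}$. Two frames are \emph{equivalent} if
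\[
|\log(\lambda_n/\lambda_n')|+|x_n-x_n'|/\lambda_n+|t_n-t_n'|/\lambda_n^2
\]
is bounded, and \emph{orthogonal} if it tends to infinity. If $u_n$ solves (NLS$_a$), then $U_n(t)=G_nu_n(t_n+\lambda_n^2t)$ solves the equation with $H_n=-\Delta+a|x-y_n|^{-2}$, where $y_n=-x_n/\lambda_n$.

We pass to subsequences freely. When taking limits, we replace a frame by an equivalent one so that either $y_n=0$, and then $H_\infty:=\la$, or $|y_n|\to\infty$, and then $H_\infty:=-\Delta$. In the second case $\||x-y_n|^{-1}f\|_2\to0$ for each $f\in\dot H^1$. So in both cases $H_nf\to H_\infty f$ in $\dot H^{-1}$. With the Brezis--Lieb lemma, $f_n\wto f$ in $\dot H^1$ implies
\begin{equation}\label{dec}
\|f_n\|_{H_n}^2=\|f\|_{H_\infty}^2+\|f_n-f\|_{H_n}^2+o(1),\qquad \|f_n\|_q^q=\|f\|_q^q+\|f_n-f\|_q^q+o(1).
\end{equation}
If $U_n$ is bounded in $\dot H^1$, then \eqref{holder} and Rellich's theorem give a weak solution $U$ for $H_\infty$, on the limit time interval, such that $U_n(s_n)\wto U(s)$ whenever $s_n\to s$. We call $U$ the \emph{limit in the frame}. The same holds for the linear equation, so $f_n\wto f$ and $s_n\to s$ imply $e^{is_nH_n}f_n\wto e^{isH_\infty}f$.

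\begin{lemma}\label{lem:lin}
Let $\chi\in L^2$ and $\phi\in\dot H^1$.
\begin{itemize}
\item[(i)] $e^{-itH_n}\chi\to e^{-itH_\infty}\chi$ in $S(\R)$.
\item[(ii)] $e^{-itH_n}\phi\to e^{-itH_\infty}\phi$ in $L^\infty(\R;L^q)$, and $\|e^{-itH}\phi\|_q\to0$ as $|t|\to\infty$.
\item[(iii)] For orthogonal frames, $G_n'e^{-i(t_n'-t_n)\la}G_n^{-1}\phi\wto0$.
\end{itemize}
\end{lemma}
The proof is in the Appendix.

\section{Local theory}

Fix $\eta_0>0$, small in terms of $d$ and $a$, with $C_S^2(2\eta_0)^p\le\frac14$. Then
\begin{equation}\label{small}
\|f\|_q\le2\eta_0\quad\Longrightarrow\quad\|f\|_q^q\le\tfrac14\|f\|_H^2\quad\text{and}\quad E_H(f)\ge\tfrac14\|f\|_H^2.
\end{equation}
Define the \emph{height}
\[
\Lambda(f)=\min\bigl\{m\ge0:\ \|(|f|-m^{1/p})_+\|_q\le\eta_0\bigr\}.
\]
It vanishes exactly when $\|f\|_q\le\eta_0$, and $\Lambda(G_{x_0,\lambda}f)=\lambda^2\Lambda(f)$. It is bounded on the $\eta_0/2$-neighborhood of any compact subset of $L^q$. Its sublevel sets are convex and closed, so it is weakly lower semicontinuous. By Fatou's lemma, bounds on $\int\Lambda(u_n(t))\,dt$ pass to the limit in any frame.

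\begin{lemma}\label{lem:bubble}
There is a Schwartz function $\varphi$ with the following property. If $\|f\|_a\le B$ and $\|f\|_q\ge\eta>0$, then $|\int\varphi\,G_{x_0,\lambda}f|\ge c(B,\eta)$ for some $x_0,\lambda$. If $\Lambda(f)>0$, one can achieve this with $c=c(B)$ and $\lambda^2\le C(B)/\Lambda(f)$.
\end{lemma}
\begin{proof}
With the usual Littlewood--Paley projections, the refined Sobolev inequality \cite{GMO} reads
\[
\|f\|_q\le C\|\nabla f\|_2^{2/q}\sup_M\bigl(M^{-\frac{d-2}2}\|P_Mf\|_\infty\bigr)^{1-2/q}.
\]
This is the first claim. For the second, rescale to $\Lambda(f)=1$ and choose $N=N(B)$ with $\|P_{\le N}f\|_\infty\le1$. Then $\|P_{>N}f\|_q\ge\eta_0$, and we apply the inequality to $P_{>N}f$.
\end{proof}

We also use the truncations $F_k(z)=|z|^pz/(1+|z|^p/k)$. They are $C^1$, and $|F_k'(z)|\le C\min(|z|^p,k)$.

\begin{lemma}\label{lem:lip}
Let $u,\tilde u$ be weak solutions on $I$ with $u(t_0)-\tilde u(t_0)\in L^2$. Then
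\[
\|u-\tilde u\|_{S(I)}\le C\exp\Bigl(C\int_I(\Lambda(u)+\Lambda(\tilde u))\,dt\Bigr)\|u(t_0)-\tilde u(t_0)\|_2 .
\]
The same holds with $F_k$ in place of $F$, uniformly in $k$.
\end{lemma}
\begin{proof}
By \eqref{holder}, $z=u-\tilde u$ belongs to $S(J)$ for compact $J\subset I$. We have $|u|^p\le C(g^p+\Lambda(u))$ with $\|g\|_q\le\eta_0$, and likewise for $\tilde u$. Hence
\[
\|F(u)-F(\tilde u)\|_{L^2(J;L^{q'})+L^1(J;L^2)}\le C\Bigl(\eta_0^p+\int_J(\Lambda(u)+\Lambda(\tilde u))\Bigr)\|z\|_{S(J)}.
\]
Apply Lemma \ref{lem:str} on successive intervals on which the integral is small.
\end{proof}

The next proposition contains Theorem \ref{thm:local}.

\begin{proposition}\label{prop:local}
For each $H$, every $u_0\in\dot H^1$ launches a unique maximal solution, with conserved energy and mass. A weak solution with $\Lambda(u)\in L^1_{loc}$ is a solution. If $T^*<\infty$ and $u$ is bounded in $\dot H^1$ on $[0,T^*)$, then $\int_0^{T^*}\Lambda(u)=\infty$.
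\end{proposition}
\begin{proof}
\emph{Step 1: approximation.} The map $F_k$ is continuous on $\dot H^1$ with linear growth, and it is Lipschitz for the $L^2$ distance. Contraction in a ball of $L^\infty\dot H^1$, with the $L^\infty L^2$ distance, gives a global solution $u^k\in C(\R;\dot H^1)$ of $i\partial_tu^k=Hu^k-F_k(u^k)$ with data $u_0$. Since $F_k(u^k)\in C(\R;\dot H^1)$, direct differentiation shows that
\[
E_k(u^k)=\tfrac12\|u^k\|_H^2-\int P_k(u^k),\qquad P_k(z)=\int_0^{|z|}F_k(s)\,ds\le\tfrac1q|z|^q,
\]
is conserved. Let $T_k\le1$ be maximal such that $\|u^k(t)-u_0\|_q\le\eta_0/2$ for $|t|\le T_k$. On this interval $\|u^k\|_H$ and $\Lambda(u^k)$ are bounded uniformly in $k$.

\emph{Step 2: $\liminf T_k>0$.} Suppose that $T_k\to0$ and, say, $\|u^k(T_k)-u_0\|_q=\eta_0/2$. We have
\[
\tfrac d{dt}\|u^k-u_0\|_2^2=-2\langle\partial_tu^k,u_0\rangle .
\]
If $0\le s_k\le T_k$, then $u^k(s_k)\wto u_0$ by \eqref{holder}. The right side at time $s_k$ therefore tends to $2\langle i(Hu_0-F(u_0)),u_0\rangle=0$. Thus
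\begin{equation}\label{oh}
\|u^k(h)-u_0\|_2^2\le\eps_kh\quad(0\le h\le T_k),\qquad\eps_k\to0.
\end{equation}
Lemma \ref{lem:bubble}, applied to $u^k(T_k)-u_0$, gives a frame $(T_k,x_k,\lambda_k)$ with $\lambda_k\le C\|u^k(T_k)-u_0\|_2$. So $\lambda_k^2=o(T_k)$ and $G_ku_0\wto0$. The rescaled functions $U_k$ have a weak limit $U$ on $(-\infty,0]$, with $U(0)\neq0$ and $\|U(t)\|_q\le\eta_0/2$.

Apply Lemma \ref{lem:lip} to $u^k$ and its time translate. By \eqref{oh}, $\|U_k(t+h)-U_k(t)\|_2^2\le C\eps_kh\to0$, so $U$ is independent of time. The rescaled nonlinearity is $F_{k\lambda_k^2}$, and in the limit the equation gives $|H_\infty U|\le|U|^{p+1}$. Hence $\|U\|_{H_\infty}^2\le\|U\|_q^q$, which contradicts \eqref{small}.

\emph{Step 3: the limit.} On a fixed interval around $0$, a subsequence of $u^k$ converges weakly to a weak solution $u$ with $\|u(t)-u_0\|_q\le\eta_0/2$. Fix $t$ and let $r_k=u^k(t)-u(t)$. We have $|P_k(z+w)-P_k(z)-P_k(w)|\le C(|z|^{q-1}|w|+|z||w|^{q-1})$, so $E_k(u^k(t))=E_H(u(t))+E_k(r_k)+o(1)$. By \eqref{small},
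\begin{equation}\label{enineq}
E_H(u(t))+\tfrac14\limsup\|r_k\|_H^2\le E_H(u_0).
\end{equation}
Similarly $E_H(u(t))=E_H(u_0)+E_H(u(t)-u_0)+o(1)$ as $t\to0$. By \eqref{enineq} and \eqref{small}, $u(t)\to u_0$ in $\dot H^1$.

\emph{Step 4.} Let $u$ be any weak solution with $\Lambda(u)\in L^1_{loc}$. This includes the one just built, and every solution. By Lemma \ref{lem:lip} it is determined by its value at one time. Near each $t_0$ it therefore agrees with the function that Step 3 builds from $u(t_0)$. So $u$ is continuous in $\dot H^1$, and $E_H(u(t))$ has a local maximum at every time. A continuous function with this property is constant. Returning to \eqref{enineq}, we record that
\begin{equation}\label{strongk}
u^k(t)\to u(t)\ \text{ in }\dot H^1\ \text{ for all small }|t|.
\end{equation}
If $u_0\in L^2$, then $u\in C(H^1)\cap C^1(H^{-1})$ and the mass is conserved. Finally, suppose that $T^*<\infty$, that $u$ is bounded, and that $\int_0^{T^*}\Lambda(u)<\infty$. Then $u$ extends to a weak solution on $[0,T^*]$. This is a solution, so it can be continued, a contradiction.
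\end{proof}

By uniqueness, these are the solutions of \cite{KMVZZ,YZZ} whenever the latter are defined. By (V1), a solution with $E(u)\le E(W)$ and $\|u_0\|_a\ne\|W\|_a$ keeps the sign of $\|u\|_a-\|W\|_a$. Theorem \ref{thm:main} a) also follows from (V1).

We need two estimates at large times. Let $u$ be a bounded solution on $[0,\infty)$ and $w=e^{-itH}u_0$. Then $\frac d{dt}\|u-w\|_2^2=-2\langle iF(u),w\rangle$, so Lemma \ref{lem:lin} (ii) gives
\begin{equation}\label{ot}
\|u(t)-e^{-itH}u_0\|_2^2=o(t)\qquad(t\to\infty).
\end{equation}

Next, write $\delta_hu=u(\cdot+h)-u$ and $D_h=e^{-ihH}-1$. The operator $D_h:\dot H^1\to L^2$ is bounded, and it is injective because $H$ has no eigenvalues. Suppose that $\|u\|_H\le B$ on $[T,T']$ and $\int_T^{T'}\Lambda(u)\le M$. Lemma \ref{lem:lip}, \eqref{holder} and H\"older's inequality give
\begin{equation}\label{diff}
\|\delta_hu\|_{S([T,T'-h])}+\|\delta_hF(u)\|_{L^2([T,T'-h];L^{q'})}\le C(B,M)h^{1/2}.
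\end{equation}
By Duhamel's formula, $D_1(e^{iT'H}u(T')-e^{iTH}u(T))=i\int e^{itH}g(t)\,dt$, where
\[
g(t)=F(u(t+1))1_{[T-1,T'-1]}(t)-F(u(t))1_{[T,T']}(t).
\]
By \eqref{diff}, $\|g\|_{L^2L^{q'}}\le C(B,M)$. Hence, for $\chi\in L^2$,
\begin{equation}\label{tail}
\bigl|\langle D_1(e^{iT'H}u(T')-e^{iTH}u(T)),\chi\rangle\bigr|\le C(B,M)\|e^{-itH}\chi\|_{L^2([T-1,\infty);L^q)}.
\end{equation}

\begin{proposition}\label{prop:scat}
A solution that is bounded in $\dot H^1$ on $[0,T^*)$ scatters forward if and only if $\int_0^{T^*}\Lambda(u)<\infty$. In that case $u_+=\lim e^{itH}u(t)$ satisfies $\frac12\|u_+\|_H^2=E_H(u)$.
\end{proposition}

The proof is in the Appendix. The last lemma of this section says that a bubble present at one time is still visible at another time, after linear propagation.

\begin{lemma}\label{lem:persist}
Let $u_n$ solve {\rm(NLS$_a$)} between the times $t_n$ and $t_n'$, with $\|u_n\|_a$ and $\int\Lambda(u_n)$ bounded uniformly in $n$. Let $U$ be the limit in a frame $(t_n,x_n,\lambda_n)$. Then, along a subsequence,
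\[
G_ne^{-i(t_n-t_n')\la}u_n(t_n')\wto\phi,\qquad\text{with}\quad\tfrac12\|\phi\|_{H_\infty}^2\ge E_{H_\infty}(U(0)).
\]
\end{lemma}
\begin{proof}
By time reversal, assume that $\tau_n=(t_n'-t_n)/\lambda_n^2\to\tau\in[0,\infty]$ with $\tau_n\ge0$. The sequence in question is $e^{i\tau_nH_n}U_n(\tau_n)$. By Proposition \ref{prop:local}, $U$ is a solution up to time $\tau$. If $\tau<\infty$, then $\phi=e^{i\tau H_\infty}U(\tau)$ and energy conservation gives the claim.

If $\tau=\infty$, then $U$ scatters to some $U_+$. Apply \eqref{tail} to $U_n$ on $[T,\tau_n]$. Let $n\to\infty$, using Lemma \ref{lem:lin} (i), and then let $T\to\infty$. We get $D_1(\phi-U_+)=0$. So $\phi=U_+$, and Proposition \ref{prop:scat} applies.
\end{proof}

\section{Spectral analysis of the linearized operator}

If $u=W+v$ and $v=v_1+iv_2$, the equation becomes
\begin{equation}\label{eqv}
\partial_tv=\cA v+iN(v),\qquad\cA=-i\cQ,\qquad\cQ v=L_+v_1+iL_-v_2,
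\end{equation}
where $L_+=\la-(p+1)W^p$, $L_-=\la-W^p$ and $N(v)=F(W+v)-F(W)-F'(W)v$. Let $\kappa=\min(1,p)$. For $\|v\|_q,\|\tilde v\|_q\le1$,
\begin{equation}\label{N}
\|N(v)-N(\tilde v)\|_{q'}\le C(\|v\|_q+\|\tilde v\|_q)^\kappa\|v-\tilde v\|_q .
\end{equation}
Put $Q(v)=\langle\cQ v,v\rangle$ and $W_1=\frac{d-2}2W+x\cdot\nabla W$. Since $W^p\in L^{d/2}$, multiplication by $W^p$ is compact from $\dot H^1$ to $\dot H^{-1}$, and
\begin{equation}\label{garding}
Q(v)\ge\tfrac12\|v\|_a^2-C\|v\|_2^2 .
\end{equation}

The next result is known; see \cite{YZZ} for $d=3$. We include the short proof by the Emden--Fowler transformation, as in \cite{FS}.

\begin{proposition}\label{prop:Q}
The form $Q$ has Morse index one, and $\ker\cQ=\operatorname{span}_\R\{iW,W_1\}$. We have $Q(v)\ge0$ if $\langle\la W,v\rangle=0$, and $Q(v)\ge c\|v\|_a^2$ if $v$ is $\la$-orthogonal to $W$, $iW$ and $W_1$.
\end{proposition}
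\begin{proof}
Write $f=|x|^{-\frac{d-2}2}g(s,x/|x|)$ with $s=\log|x|$. This identifies $\dot H^1$ with $H^1(\R\times\mathbb S^{d-1})$. The form of $\la$ becomes that of $-\partial_s^2-\Delta_{\mathbb S^{d-1}}+\nu^2$, with $\nu=\frac{d-2}2\beta$. The functions $W$ and $W_1$ become $w(s)=c(\cosh\beta s)^{-\frac{d-2}2}$ and $w'$.

Since $w>0$ is a zero mode of $-\partial_s^2+\nu^2-w^p$, we have $L_-\ge0$ with kernel $\R W$. The operator
\[
h=-\partial_s^2+\nu^2-(p+1)w^p=-\partial_s^2+\nu^2-\tfrac{d(d+2)}4\beta^2\cosh^{-2}\beta s
\]
satisfies $hw^{q/2}=-(d-1)\beta^2w^{q/2}$ and $hw'=0$. By Sturm's theorem these are its two lowest eigenvalues, and they are simple. On nonconstant spherical harmonics, $h-\Delta_{\mathbb S^{d-1}}\ge(d-1)(1-\beta^2)>0$. So $L_+$ has index one and kernel $\R W_1$. Finally, $\la^{-1}\cQ$ is self-adjoint for $\|\cdot\|_a$ and is a compact perturbation of the identity, and $\la^{-1}\cQ W=-pW$. The last two claims follow.
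\end{proof}

Let $\omega(f,g)=\langle if,g\rangle$, so that $\omega(\cA f,g)=\langle\cQ f,g\rangle$. For large $\mu$, the form $Q(v)+\mu\|v\|_2^2$ is the square of an equivalent norm on $H^1$. For this norm $-i(\cQ+\mu)$ is skew-adjoint, by the Lax--Milgram theorem. So its bounded perturbation $\cA$ generates a group on $H^1$. This group preserves $Q$ and $\omega$.

\begin{proposition}\label{prop:tri}
There are $e_0>0$ and radial functions $Y_\pm\in H^1$ with $\cA Y_\pm=\pm e_0Y_\pm$ and $\langle\la W,Y_-\rangle\ne0$. With $X_c=\{z\in L^2:\omega(Y_\pm,z)=0\}$, we have the invariant splitting $L^2=\R Y_+\oplus\R Y_-\oplus X_c$, and
\[
\|e^{t\cA}z\|_2\le C(1+|t|)\|z\|_2\qquad(z\in X_c,\ t\in\R).
\]
\end{proposition}
\begin{proof}
Let $\mathcal X$ be the space of real radial $f\in\dot H^1\cap\dot H^{-1}$ with $\langle f,W\rangle=0$. For $f\in\mathcal X$, the equation $L_-g=f$ has a radial solution $g\in\dot H^1$, unique modulo $W$, and $n(f):=\langle f,g\rangle\sim\|f\|_{-1}^2$. Take a radial cutoff $\chi$ equal to $1$ near the origin, and let $b=x\chi(x/R)$. Then $f_R=b\cdot\nabla W+\frac12(\dv b)W$ lies in $\mathcal X$, and $f_R\to W+W_1$ in $\dot H^1$ as $R\to\infty$. So $\langle L_+f_R,f_R\rangle\to-pK_W<0$.

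Minimize $\langle L_+f,f\rangle$ over $\{f\in\mathcal X:n(f)\le1\}$. By \eqref{garding}, \eqref{interp} and the compactness of $W^p$, the minimum is attained. It is negative, say $-e_0^2$, and the minimizer has $n(f)=1$. The Euler--Lagrange equation is $L_+f+e_0^2g\in\R W$. After adding a multiple of $W$ to $g$ we have $L_+f=-e_0^2g$, so $g\in\dot H^1\cap\dot H^{-1}$. Set $Y_\pm=f\pm ie_0g$. Then $\cA Y_\pm=\pm e_0Y_\pm$ and $\omega(Y_+,Y_-)=-2e_0\neq0$, which gives the splitting. Since $Q(f)<0$, Proposition \ref{prop:Q} gives $\langle\la W,Y_-\rangle=\langle\la W,f\rangle\ne0$.

The space $X_c\cap H^1$ is $Q$-orthogonal to $f=\frac12(Y_++Y_-)$. Since the index is one, $Q\ge0$ on the $Q$-orthogonal complement of $f$. There the Cauchy--Schwarz inequality gives $\|\cQ z\|_{-1}\le CQ(z)^{1/2}$. For $z\in X_c\cap H^1$, the difference $\zeta=e^{t\cA}z-z$ therefore satisfies $\|\zeta\|_{-1}\le C|t|\|z\|_a$ and $Q(\zeta)\le4Q(z)$. By \eqref{garding} and \eqref{interp}, $\|\zeta\|_{H^1}\le C(1+|t|)\|z\|_a$.

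Thus $e^{t\cA}\Pi$ has norm $O(1+|t|)$ on $H^1$, where $\Pi$ is the projection onto $X_c$. Since $\omega(e^{t\cA}\Pi z,z')=\omega(z,e^{-t\cA}\Pi z')$, the same bound holds on $H^{-1}$. By interpolation it holds on $L^2$.
\end{proof}

\section{Estimates near the ground state manifold}

The following lemma takes the place of modulation analysis. Its first part is the argument of Bianchi and Egnell \cite{BE}.

\begin{lemma}\label{lem:near}
There is $\delta_0>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $f\in\Sigma$ and $\bd(f)\le\delta_0$, then $\|f-\bg W\|_a\le C\bd(f)$ for some $\bg$.
\item[(ii)] For all $f\in\Sigma$, $\|\la f-F(f)\|_{-1}\le C\bd(f)$.
\item[(iii)] For all $f\in\Sigma$ and all real vector fields $b$,
\[
\Bigl|\im\int b\cdot\nabla f\,\bar f\Bigr|\le C\bd(f)\min\bigl\{\|b\|_d,\ (\|b\|_\infty+\|\dv b\|_d)\|f\|_2\bigr\}.
\]
\item[(iv)] If $\|v\|_a\le\delta_0$, then $\|v\|_a^2\le C\|v\|_2^2+C|E(W+v)-E(W)|$. If also $W+v\in\Sigma$, then $\|v\|_{H^1}\le C\|v\|_{-1}$.
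\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $f_n\in\Sigma$ and $\bd(f_n)\to0$. Then $\|f_n\|_a^2$ and $\|f_n\|_q^q$ both tend to $K_W$. By Lemma \ref{lem:bubble}, $G_nf_n\wto\phi\ne0$ for suitable $G_n$. Put $s=\|\phi\|_{H_\infty}^2/K_W$. Then \eqref{dec} and Lemma \ref{lem:sob} give $1\le s^{q/2}+(1-s)^{q/2}$. So $s=1$, the convergence is strong, and $\|\phi\|_q^q=K_W$. As $\|\phi\|_a<\|\nabla\phi\|_2$, this forces $H_\infty=\la$ and $\phi=\bg W$.

Hence $f$ is close to $\{\bg W\}$ when $\bd(f)$ is small. By symmetry we may assume that a closest point is $W$. Then $f=W+v$ with $v=\alpha W+v'$, where $\alpha\in\R$ and $v'$ is $\la$-orthogonal to $W$, $iW$ and $W_1$. Now
\[
0=2(E(f)-E(W))=-p\alpha^2K_W+Q(v')+o(\|v\|_a^2)
\]
gives $\|v\|_a\le C|\alpha|$. Also $\bd(f)=2K_W|\alpha|+O(\|v\|_a^2)$, and (i) follows.

(ii) If $\bd(f)\le\delta_0$, use (i). Otherwise $\|f\|_a^2+\|f\|_q^q\le C\bd(f)$, and the bound is immediate.

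(iii) After a phase rotation, $f=f_1+if_2$ with $\|f_2\|_a+\|f_1\|_a\|f_2\|_a\le C\bd(f)$, in both of the cases just considered. Apply H\"older's inequality to
\[
\im\bar f\nabla f=f_1\nabla f_2-f_2\nabla f_1=2f_1\nabla f_2-\nabla(f_1f_2).
\]

(iv) Use $E(W+v)-E(W)=\frac12Q(v)+o(\|v\|_a^2)$, then \eqref{garding} and \eqref{interp}.
\end{proof}

\section{Construction of the stable solutions}

Since $W^p\in L^{d/2}$, the proof of Lemma \ref{lem:lip} shows that a solution $z\in C(I;H^1)$ of $\partial_tz=\cA z+f$ satisfies
\begin{equation}\label{unit}
\|z\|_{S(I)}\le C\bigl(\|z(t_0)\|_2+\|f\|_{L^2(I;L^{q'})}\bigr),\qquad t_0\in I,\ |I|\le1 .
\end{equation}

\begin{proposition}\label{prop:stable}
There are radial solutions $W^\pm$ on $[0,\infty)$, of energy $E(W)$, with $\|W^-\|_a<\|W\|_a<\|W^+\|_a$ and $\|W^\pm(t)-W\|_{H^1}\le Ce^{-e_0t}$. If a solution satisfies $\|u(t)-W\|_{H^1}\le Ce^{-\gamma t}$ for some $\gamma>0$ and all $t\ge0$, then it is $W$ or a time translate of $W^\pm$.
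\end{proposition}
\begin{proof}
\emph{Existence.} We solve backward from large times, in the manner of \cite{Me}. For small $\eps\ne0$, let $u_n=W+v_n$ be the solution with $v_n(n)=\eps e^{-e_0n}Y_-$. It is radial, and $E(u_n)-E(W)=O(\eps^2e^{-2e_0n})$. Suppose that
\begin{equation}\label{boot}
\|v_n(t)\|_a\le C_1|\eps|e^{-e_0t}
\end{equation}
on an interval $[t_0,n]\subset[0,n]$. The function $r_n=v_n-\eps e^{-e_0t}Y_-$ vanishes at $t=n$ and solves $\partial_tr_n=\cA r_n+iN(v_n)$. By Proposition \ref{prop:tri}, $e^{-t\cA}$ has norm at most $Ce^{e_0t}$ on $L^2$ for $t\ge0$. Using \eqref{unit} and \eqref{N} on unit intervals, we get
\[
\|r_n(t)\|_2\le C\sum_{j\ge0}e^{e_0j}\bigl(C_1|\eps|e^{-e_0(t+j)}\bigr)^{1+\kappa}\le C\bigl(C_1|\eps|e^{-e_0t}\bigr)^{1+\kappa}.
\]
Lemma \ref{lem:near} (iv) then gives $\|v_n(t)\|_a\le C(1+C_1^{1+\kappa}|\eps|^\kappa)|\eps|e^{-e_0t}$. For $C_1$ large and $\eps$ small, this improves \eqref{boot}. As long as \eqref{boot} holds, $\Lambda(u_n)$ is bounded and the solution continues. So \eqref{boot} holds on $[0,n]$.

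By Proposition \ref{prop:local}, a weak limit $u$ of $u_n$ is a solution on $[0,\infty)$. It has the form $u=W+\eps e^{-e_0t}Y_-+r$, where $e^{e_0t}r$ is bounded in $\dot H^1$ and tends to $0$ in $L^2$. Therefore $E(u)=E(W)$ and
\[
\|u(t)\|_a^2-K_W=2\eps e^{-e_0t}\langle\la W,Y_-\rangle+o(e^{-e_0t}).
\]
The two signs of $\eps$ give $W^+$ and $W^-$.

\emph{Uniqueness.} We may assume $\gamma<e_0$. Let $y(z)$ be the coefficient of $Y_-$ in the splitting of Proposition \ref{prop:tri}. Suppose that $\partial_tz=\cA z+f$ and that $\|z\|_\gamma:=\sup_ke^{\gamma k}\|z\|_{S([k,k+1])}$ is finite. By \eqref{unit},
\[
z(k+1)=e^{\cA}z(k)+\zeta_k,\qquad\|\zeta_k\|_2\le C\|f\|_{L^2([k,k+1];L^{q'})}.
\]
Sum the $Y_-$ component of this recursion forward from $0$, and the other components backward from infinity. Proposition \ref{prop:tri} and \eqref{unit} give
\[
\|z\|_\gamma\le C_\gamma\bigl(|y(z(0))|+\sup_ke^{\gamma k}\|f\|_{L^2([k,k+1];L^{q'})}\bigr).
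\]

Let $v,\tilde v$ be solutions of \eqref{eqv} that are $O(e^{-\gamma t})$ in $H^1$. Apply the estimate to $z=v(t_1+\cdot)-\tilde v(t_2+\cdot)$. For large $t_1,t_2$, the term with $f$ is absorbed by \eqref{N}. So $y(v(t_1))=y(\tilde v(t_2))$ implies $z=0$.

Taking $\tilde v=0$, we see that $y(v(t))$ has a fixed sign for large $t$ unless $v=0$. It also tends to zero. Hence two solutions with the same sign are time translates of one another. There are thus at most two nontrivial solutions up to time translation, and we have found two.
\end{proof}

\section{Global analysis: the Virial identity}

Fix a radial $\psi\in C_c^\infty(\R^d)$ with $\psi\ge0$, $\psi=|x|^2$ for $|x|\le1$, and $\psi''(r)\le2$. Then $\psi\le|x|^2$ and $\nabla^2\psi\le2I$. Put $\psi_R=R^2\psi(\cdot/R)$ and
\[
V_R(f)=\int\psi_R|f|^2,\qquad M_R(f)=2\im\int\nabla\psi_R\cdot\nabla f\,\bar f .
\]

\begin{lemma}\label{lem:virial}
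For every solution, $\frac d{dt}V_R(u)=M_R(u)$ and $\frac d{dt}M_R(u)=8\cK(u)+A_R(u)$, where
\begin{multline*}
A_R(f)=\int_{|x|>R}\Bigl[4(\nabla^2\psi_R-2I)(\nabla f,\nabla\bar f)-\Delta^2\psi_R|f|^2\\
-\tfrac4d(\Delta\psi_R-2d)|f|^q+4a\frac{x\cdot\nabla\psi_R-2|x|^2}{|x|^4}|f|^2\Bigr]dx .
\end{multline*}
\end{lemma}

The computation is standard, but at our regularity it needs the justification given in the Appendix. Let $c_0=\frac8{d-2}$. On $\Sigma$ the identity reads
\begin{equation}\label{vir}
\tfrac d{dt}M_R(u)=2c_0\sigma\bd(u)+A_R(u),\qquad\sigma=\operatorname{sign}(K_W-\|u\|_a^2).
\end{equation}
Define
\[
m_R(f)=\int\frac{|x|^2|f|^2}{(R^2+|x|^2)^2},\qquad\cT_R(f)=\int_{|x|>R}\Bigl(|\nabla f|^2+|f|^q+\frac{|f|^2}{|x|^2}\Bigr).
\]
Both decrease to $0$ as $R\to\infty$. Moreover $m_R^{1/2}$ is a norm, $m_R(f)\le C\min(\|f\|_a^2,R^{-2}\|f\|_2^2)$, and $m_R(G_{0,\lambda}f)=m_{\lambda R}(f)$. Since $\nabla^2\psi_R\le2I$,
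\begin{equation}\label{AR}
|A_R(f)|\le C\cT_R(f),\qquad A_R(f)\le Cm_R(f)+C\int_{|x|>R}|f|^q .
\end{equation}

\begin{lemma}\label{lem:AR}
There are $\delta_1,\eta_1>0$ such that $|A_R(f)|\le c_0\bd(f)$ whenever $f\in\Sigma$, $\bd(f)\le\delta_1$ and $m_R(f)\le\eta_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:near} (i) and symmetry, we may take $f=W+v$ with $\|v\|_a\le C\bd(f)$. Lemma \ref{lem:virial} applied to $W$ gives $A_R(W)=0$. Hence $|A_R(f)|\le C(\tau(R)+\bd(f))\bd(f)$, where $\tau(R)\to0$ as $R\to\infty$. This suffices if $R\ge R_1$ and $\delta_1$ is small. If $R<R_1$, then
\[
m_R(f)^{1/2}\ge m_{R_1}(W)^{1/2}-C\delta_1>\eta_1^{1/2}
\]
for $\delta_1,\eta_1$ small, contrary to the hypothesis.
\end{proof}

For a solution in $\Sigma$, put $\cD(t)=\int_0^t\bd(u(s))\,ds$. Lemma \ref{lem:near} (iii) and the local conservation of mass give
\begin{equation}\label{flux}
|M_R(u)|\le CR^2\bd(u),\qquad m_R(u(t))\le m_R(u_0)+CR^{-2}\cD(t).
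\end{equation}
By dominated convergence, $M_R(u_0)=o(R^2)$ as $R\to\infty$. If $u_0\in L^2$, we have in the same way $|M_R(u)|\le C\|u_0\|_2R\,\bd(u)$, $M_R(u_0)=o(R)$ and $V_R(u_0)=o(R^2)$.

The next proposition reduces the classification to the finiteness of $\cD(\infty)$. It involves no symmetry, decay or compactness.

\begin{proposition}\label{prop:conv}
Let $u$ be a solution in $\Sigma$ with $T^*=\infty$.
\begin{itemize}
\item[(i)] If $u(t)\to W$ in $\dot H^1$, then $u$ is $W$ or a time translate of $W^\pm$.
\item[(ii)] If $\cD(\infty)<\infty$, then $u$ equals $W$, $W^-$ or $W^+$ up to symmetries.
\item[(iii)] If $u$ is global and converges to elements of $\{\bg W\}$ as $t\to\infty$ and as $t\to-\infty$, then $u$ is stationary.
\end{itemize}
\end{proposition}
\begin{proof}
(i) For a fixed large $R$ and all large $t$, Lemma \ref{lem:AR} applies. Integrating \eqref{vir} and using \eqref{flux}, we get $\int_t^\infty\bd(u)\le C\bd(u(t))$. Hence $\int_t^\infty\bd(u)\le Ce^{-\gamma t}$ for some $\gamma>0$. By Lemma \ref{lem:near} (ii) and (iv), $\|u(t)-W\|_{H^1}\le C\|u(t)-W\|_{-1}\le Ce^{-\gamma t}$ for large $t$. Apply Proposition \ref{prop:stable}.

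(ii) By Lemma \ref{lem:near} (ii) there is $u_\infty$ with $\|u(t)-u_\infty\|_{-1}\le C\int_t^\infty\bd(u)$. Choose $t_n\to\infty$ with $\bd(u(t_n))\to0$, so that $u(t_n)=\bg_nW+o(1)$ in $\dot H^1$. If the scales of $\bg_n$ tend to $0$ or $\infty$, then $u_\infty=0$. In that case $\|u(t_n)\|_2\to0$ by \eqref{interp}, which contradicts the conservation of mass.

So, after a symmetry, $u_\infty=W$ and $u(t_n)\to W$ in $\dot H^1$. By Lemma \ref{lem:near} (iv), $\|u(t)-W\|_a\le C\int_t^\infty\bd(u)$ as long as the left side is at most $\delta_0$. A continuity argument starting from $t_n$ gives $u(t)\to W$, and (i) applies.

(iii) The orbit is precompact in $\dot H^1$. By Lemma \ref{lem:AR} and \eqref{AR}, for large $R$ we have $|A_R(u)|\le c_0\bd(u)$ at all times. Since $M_R(u(t))\to0$ as $t\to\pm\infty$, \eqref{vir} gives $\int_\R\bd(u)=0$.
\end{proof}

To prove that $\cD(\infty)$ is finite, we let $\cD(t)$ itself choose the truncation radius.

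\begin{lemma}\label{lem:noreturn}
Let $u$ be a solution in $\Sigma$ with $T^*=\infty$ and $\liminf_{t\to\infty}\bd(u(t))=0$. Let $k=2$, or let $k=1$ and $u_0\in L^2$. Suppose there are $\eta,R_0>0$ such that
\begin{equation}\label{hyp}
\sigma\tfrac d{dt}M_R(u(t))\ge c_0\bd(u(t))\quad\text{whenever }t\ge0,\ R\ge R_0\text{ and }\cD(t)\le\eta R^k .
\end{equation}
Then $\cD(\infty)<\infty$.
\end{lemma}
\begin{proof}
Suppose not. For large $t$, define $R$ by $\eta R^k=\cD(t)$, and integrate \eqref{hyp} over $[0,t]$:
\[
c_0\eta R^k\le|M_R(u_0)|+|M_R(u(t))|\le o(R^k)+CR^k\bd(u(t)).
\]
Thus $\liminf\bd(u(t))>0$, a contradiction.
\end{proof}

\section{Convergence in the sub-critical case}

In this section we prove Theorem \ref{thm:general} a). Fix $B$ with $K_W\le B^2<K_*$. Let $\cN$ be the set of maximal solutions that satisfy $E(u)\le E(W)$ and $\sup_{0\le t<T^*}\|u(t)\|_a\le B$, and do not scatter forward. It contains $W$. Put $E_c=\inf_{\cN}E$.

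\subsection{Compactness}

\begin{lemma}\label{lem:key}
Let $u_n\in\cN$. Along a subsequence there is a frame with $t_n\ge0$ and $\sup_n\int_0^{t_n}\Lambda(u_n)<\infty$ whose limit $U$ has the following property. For some $T\in(0,\infty]$, $U$ is a solution for $H_\infty$ on $[0,T)$, it cannot be continued past $T$, and it does not scatter forward.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:scat}, the forward lifespan of $u_n$ splits into consecutive intervals $I_n^j$, $j\ge1$, with $\int_{I_n^j}\Lambda(u_n)=1$. Choose $t_n^j\in I_n^j$ with $\Lambda(u_n(t_n^j))\ge1/|I_n^j|$. Lemma \ref{lem:bubble} gives frames $(t_n^j,x_n^j,\lambda_n^j)$ with
\begin{equation}\label{bub}
\Bigl|\int\varphi\,G_n^ju_n(t_n^j)\Bigr|\ge c,\qquad(\lambda_n^j)^2\le C|I_n^j|,
\end{equation}
where $c$ and $C$ depend only on $B$. By a diagonal argument, we may assume that all the limits below exist and that any two frames are equivalent or orthogonal.

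We claim that there are finitely many equivalence classes. By \eqref{bub} and (V2), the limit in each frame has energy at least some $c'>0$, independent of $j$. Lemma \ref{lem:persist} with $t_n'=0$ gives $G_n^je^{-it_n^j\la}u_n(0)\wto\phi^j$, where $\alpha_j:=\|\phi^j\|^2_{H_\infty^j}\ge2c'$. The functions $\phi_n^j=e^{it_n^j\la}(G_n^j)^{-1}\phi^j$ satisfy
\[
\|\phi_n^j\|_a^2\to\alpha_j,\qquad\langle\la u_n(0),\phi_n^j\rangle\to\alpha_j .
\]
For orthogonal frames they are asymptotically $\la$-orthogonal, by Lemma \ref{lem:lin} (iii). By Bessel's inequality there are at most $B^2/(2c')$ classes.

Some class therefore contains infinitely many indices $j_0<j_1<\cdots$. Let $U$ be the limit in the frame $j_0$. In the coordinates of that frame, the frame $j_k$ converges to a point $(s_k,\xi_k,\ell_k)$, with $\ell_k>0$ and $0=s_0\le s_1\le\cdots$. By Proposition \ref{prop:local}, $U$ is a solution on each $[0,s_k]$. Since $I_n^{j_k}\subset[t_n^{j_{k-1}},t_n^{j_{k+1}}]$, \eqref{bub} gives, for $k\ge1$,
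\[
\Bigl|\int\varphi\,G_{\xi_k,\ell_k}U(s_k)\Bigr|\ge c,\qquad\ell_k^2\le C(s_{k+1}-s_{k-1}).
\]
Let $T=\sup s_k$. If $T=\infty$, then $\|U(s_k)\|_q$ stays away from zero, so $U$ does not scatter. If $T<\infty$, then $\ell_k\to0$, so $U(s_k)$ does not converge in $\dot H^1$ and $U$ cannot be continued.
\end{proof}

\begin{proposition}\label{prop:compact}
The infimum $E_c$ is attained and is positive. Let $u\in\cN$ and $E(u)=E_c$. Then every sequence $\tau_n\in[0,T^*)$ has a subsequence along which $G_{0,\lambda_n}u(\tau_n)$ converges in $\dot H^1$ to a nonzero limit, for suitable $\lambda_n$.
\end{proposition}
\begin{proof}
Let $u_n\in\cN$ with $E(u_n)\to E_c$, and take the frame of Lemma \ref{lem:key}. By \eqref{dec} and (V2), $\|U(t)\|_{H_\infty}\le B$ and
\begin{equation}\label{PS}
E_{H_\infty}(U(s))+c\limsup\|U_n(s_n)-U(s)\|_{H_n}^2\le E_c\qquad(s_n\to s).
\end{equation}
If $H_\infty=-\Delta$, then $\|\nabla U(0)\|_2<\|\nabla W_0\|_2$ and $E_0(U)<E_0(W_0)$. By Theorem \ref{thm:free} and uniqueness, $U$ scatters, a contradiction. (For radial $u_n$ this case cannot occur, since the limit in such a frame is zero. So Theorem \ref{thm:free} is not needed if $\cN$ is restricted to radial solutions.) Thus $x_n=0$ and $U\in\cN$. It follows that $E(U)=E_c>0$, and \eqref{PS} gives $U_n(0)\to U(0)$ strongly.

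Now let $u\in\cN$ with $E(u)=E_c$. We may assume that $\tau_n\to T^*$. For large $n$ there is a last time $\sigma_n\in[0,\tau_n]$ at which $\|u\|_q\ge\eta_0$, and $\Lambda(u)=0$ on $(\sigma_n,\tau_n]$. Apply the previous paragraph to $u(\tau_n+\cdot)$. We obtain a frame $(t_n,0,\lambda_n)$ for $u$ with
\[
t_n\ge\tau_n,\qquad\int_{\sigma_n}^{t_n}\Lambda(u)\le C,\qquad u(t_n)=G_n^{-1}U(0)+o(1)\ \text{ in }\dot H^1 .
\]
Lemma \ref{lem:bubble} gives a second frame $(\sigma_n,x_n',\lambda_n')$ with a nonzero limit. By Lemma \ref{lem:persist} and (V2), $G_n'e^{-i(\sigma_n-t_n)\la}u(t_n)$ has a nonzero weak limit. By Lemma \ref{lem:lin} (iii), the two frames are equivalent.

Hence $s_n=(\tau_n-t_n)/\lambda_n^2$ converges to a finite $s\le0$. The limit $U$ in the first frame extends to a solution on $[s,0]$, so $E(U(s))=E_c$. The inequality \eqref{PS} holds at these times too, and it gives $G_nu(\tau_n)\to U(s)$ strongly.
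\end{proof}

\subsection{Proof of Theorem \ref{thm:general} a)}
Let $u\in\cN$ with $E(u)=E_c$.

\emph{Step 1: $T^*=\infty$.} Otherwise $u(t)$ has a weak limit $u^*$ as $t\to T^*$, and $\Lambda(u(\tau_n))\to\infty$ along some $\tau_n\to T^*$. The scales in Proposition \ref{prop:compact} satisfy $\lambda_n^2\Lambda(u(\tau_n))\le C$. So $\lambda_n\to0$ and $u^*=0$. By \eqref{holder}, $\|u(t)\|_2^2\le C(T^*-t)$. Conservation of mass gives $u=0$, which is absurd.

\emph{Step 2: control of the tail.} For each $\eps>0$ there is $\eta>0$ such that, for all $t\ge0$ and $R>0$,
\begin{equation}\label{tight}
m_R(u(t))\le\eta\quad\Longrightarrow\quad\cT_R(u(t))\le\eps .
\end{equation}
Indeed, suppose that $m_{R_n}(u(\tau_n))\to0$ and $G_{0,\lambda_n}u(\tau_n)\to\phi\ne0$. Then $m_{R_n/\lambda_n}(\phi)\to0$, so $R_n/\lambda_n\to\infty$ and $\cT_{R_n}(u(\tau_n))\to0$.

\emph{Step 3: $E_c=E(W)$.} By the density of $H^1$ in $\dot H^1$, $\sup_tm_R(e^{-it\la}u_0)\to0$ as $R\to\infty$. Fix $\eps>0$ and let $R^2=\eps T$. By \eqref{ot}, $\sup_{0\le t\le T}m_R(u(t))\to0$ as $T\to\infty$. By \eqref{tight} and \eqref{AR}, $A_R(u(t))\to0$ uniformly on $[0,T]$. Since $|M_R(u)|\le CR^2$, Lemma \ref{lem:virial} gives $|\int_0^T\cK(u)|\le C\eps T+o(T)$.

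By (V1), $\cK(u)$ does not change sign. As $\eps$ is arbitrary, $\cK(u(\tau_n))\to0$ along some $\tau_n\to\infty$. The limit $\phi$ given by Proposition \ref{prop:compact} has $\cK(\phi)=0$ and $E(\phi)=E_c$. By (V1), $E_c=E(W)$. It also follows that $\liminf\bd(u(t))=0$.

\emph{Step 4.} We now know that every $u\in\cN$ has energy $E_c=E(W)$, so Steps 1--3 apply to it. If $R$ is large and $\cD(t)\le\eta R^2$ with $\eta$ small, then $m_R(u(t))$ is small by \eqref{flux}. This implies $|A_R(u(t))|\le c_0\bd(u(t))$: use Lemma \ref{lem:AR} if $\bd(u(t))\le\delta_1$, and \eqref{tight} with \eqref{AR} otherwise. So \eqref{hyp} holds with $k=2$. By Lemma \ref{lem:noreturn} and Proposition \ref{prop:conv}, $u$ equals $W$ or $W^\pm$ up to symmetries. \qed

\medskip
Theorem \ref{thm:main} b) follows by applying this result to $u$ and to $u^\dagger$. Likewise $W^-$ is global, and if it did not scatter backward it would converge to some $\bg W$ as $t\to-\infty$. Proposition \ref{prop:conv} (iii) rules this out.

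\section{Convergence in the super-critical case}

\begin{proposition}\label{prop:super}
Let $u$ be a solution in $\Sigma$ with $\|u_0\|_a>\|W\|_a$ and $T^*=\infty$. Assume one of the following:
\begin{itemize}
\item[(i)] $|x|u_0\in L^2$;
\item[(ii)] $u_0$ is radial;
\item[(iii)] $u_0\in L^2$, and $\eps(h):=\sup_{t\ge0}\int_{|u(t)|>h}|u(t)|^q\to0$ as $h\to\infty$.
\end{itemize}
Then $u=W^+$ up to symmetries.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:conv}, it suffices to show that $\cD(\infty)<\infty$. Here $\sigma=-1$, and integrating \eqref{vir} twice gives
\begin{equation}\label{twice}
V_R(u(t))+\int_0^t(t-s)\bigl(2c_0\bd(u(s))-A_R(u(s))\bigr)ds=V_R(u_0)+tM_R(u_0).
\end{equation}

(i) This is Glassey's argument \cite{Gl}. We have $V_R\ge0$, and $V_R(u_0)$ and $M_R(u_0)$ are bounded in $R$. Letting $R\to\infty$ in \eqref{twice}, we get $\int_0^t(t-s)\bd(u(s))\,ds\le C(1+t)$. Divide by $t$ and let $t\to\infty$.

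(ii) For radial $f$ and $r\ge R$,
\[
r^{d-2}|f(r)|^2\le2\int_r^\infty|f||f'|s^{d-2}\,ds\le Cm_R(f)^{1/2}\|f\|_a .
\]
Since $|f|^q=(|x|^{d-2}|f|^2)^{p/2}|x|^{-2}|f|^2$ and $p\le4$, it follows that
\[
\int_{|x|>R}|f|^q\le Cm_R(f)^{1+p/4}\|f\|_a^{p/2}\le Cm_R(f)^{1+p/4}(1+\bd(f)).
\]
We use this and \eqref{AR} when $\bd(u(t))\ge\delta_1$, and Lemma \ref{lem:AR} otherwise. We obtain $\eta_2>0$ such that
\begin{equation}\label{radial}
m_R(u(t))\le\eta_2\quad\Longrightarrow\quad A_R(u(t))\le c_0\bd(u(t)).
\end{equation}
Together with \eqref{flux}, this gives \eqref{hyp} with $k=2$.

It remains to check that $\liminf\bd(u(t))=0$. Let $T$ be large, $R=\sqrt T$ and $R_j=2^jR$. Suppose that $m_R(u)\le\eta_2$ on $[0,t]$, where $t\le T$. Then \eqref{radial} applies at every radius $R_j$, $j\ge0$, and \eqref{twice} gives
\begin{equation}\label{Rj}
V_{R_j}(u(t))+c_0\int_0^t(t-s)\bd(u(s))\,ds\le V_{R_j}(u_0)+T|M_{R_j}(u_0)| .
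\end{equation}
Now $\sum_{j\ge0}R_j^{-4}\psi_{R_j}\sim|x|^2(R^2+|x|^2)^{-2}$. Multiplying \eqref{Rj} by $R_j^{-4}$ and summing, we find
\[
m_R(u(t))\le Cm_R(u_0)+C\sup_{\rho\ge R}\rho^{-2}|M_\rho(u_0)| .
\]
The right side tends to $0$ as $T\to\infty$. So for large $T$ a continuity argument gives $m_R(u)\le\eta_2$ on all of $[0,T]$. Since $V_R(u_0)\le CR^4m_R(u_0)$, \eqref{Rj} with $j=0$ yields $\int_0^T(T-s)\bd(u(s))\,ds=o(T^2)$. Hence $\liminf\bd(u(t))=0$, and Lemma \ref{lem:noreturn} applies.

(iii) We have $\|u(t)\|_q^q\le\eps(h)+h^p\|u_0\|_2^2$, so $\bd(u)$ is bounded. Also $m_R(u)\le CR^{-2}$. Let $\chi$ be a smooth cutoff that vanishes for $|x|\le\frac12$ and equals $1$ for $|x|\ge1$. By Lemma \ref{lem:near} (iii), $|\frac d{dt}\int\chi(x/R)|u|^2|\le CR^{-1}\bd(u)$. So if $\cD(t)\le\eta R$, then
\[
\int_{|x|>R}|u(t)|^q\le\eps(h)+h^p\Bigl(\int_{|x|>R/2}|u_0|^2+C\eta\Bigr).
\]
Choose $h$ large, then $\eta$ small and $R_0$ large. For $R\ge R_0$, \eqref{AR} and Lemma \ref{lem:AR} give $A_R(u(t))\le c_0\bd(u(t))$. This is \eqref{hyp} with $k=1$.

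Since $\cD(T)\le CT$, it applies on $[0,T]$ with $R=CT/\eta$. Then \eqref{twice} gives $\int_0^T(T-s)\bd(u(s))\,ds=o(T^2)$. Again Lemma \ref{lem:noreturn} applies.
\end{proof}

Cases (i) and (ii), applied to $u$ and to $u^\dagger$, prove Theorem \ref{thm:main} c). Case (iii) is Theorem \ref{thm:general} b). If $T_*(W^+)$ were infinite, case (ii) would show that $W^+$ converges to some $\bg W$ as $t\to-\infty$, contradicting Proposition \ref{prop:conv} (iii). With Propositions \ref{prop:stable} and \ref{prop:conv} (i) and the end of Section 8, this proves Theorem \ref{thm:Wpm}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Related statements appear in \cite{KMVZZ}. For the two convergence claims we may assume that $|y_n|\to\infty$ and, by density, that $\chi,\phi\in C_c^\infty$.

(i) Let $w=e^{it\Delta}\chi$. By Lemma \ref{lem:str} and H\"older's inequality in Lorentz spaces,
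\[
\|e^{-itH_n}\chi-w\|_{S(\R)}\le C\||x-y_n|^{-2}w\|_{L^2L^{q',2}}\le C\||x-y_n|^{-1}w\|_{L^2L^2}.
\]
For each $t$, $\||x-y_n|^{-1}w(t)\|_2$ tends to $0$ and is at most $C\|w(t)\|_{L^{q,2}}\le C(1+|t|)^{-1}$. Dominated convergence gives (i).

(ii) For large $n$, $H_n\phi$ is bounded in $\dot H^1$, so $t\mapsto e^{-itH_n}\phi$ is uniformly Lipschitz in $L^q$. The convergence in $L^2L^q$ from (i) therefore implies convergence in $L^\infty L^q$. For the decay, we may take $\phi$ spectrally localized for $H$ in a compact subset of $(0,\infty)$. Then $\|e^{-itH}\phi\|_q$ is Lipschitz and square integrable in $t$, so it tends to $0$.

(iii) The sequence equals $G_n'G_n^{-1}e^{-i\tau_nH_n}\phi$, where $\tau_n=(t_n'-t_n)/\lambda_n^2$. If $|\tau_n|\to\infty$, it tends to $0$ in $L^q$ by (ii). If $\tau_n$ converges, then $e^{-i\tau_nH_n}\phi$ converges in $L^q$. In that case $G_n'G_n^{-1}$ tends weakly to zero on $L^q$, by orthogonality.
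\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scat}]
If $u$ scatters, then $\|u(t)\|_q\to0$. So $\Lambda(u(t))=0$ for large $t$, and $E_H(u)=\frac12\|u_+\|_H^2$.

Conversely, let $\int_0^{T^*}\Lambda(u)<\infty$. Then $T^*=\infty$, and \eqref{tail} shows that $e^{itH}u(t)$ converges weakly to some $u_+$. Put $w=e^{-itH}u_+$. We will use the consequence of the spectral theorem
\begin{equation}\label{spec}
\int_0^\infty\|D_hf\|_2^2\,\frac{dh}{h^2}=\pi\|f\|_H^2 .
\end{equation}
By \eqref{diff} and Lemma \ref{lem:str}, $e^{itH}\delta_hu(t)$ converges in $L^2$, necessarily to $D_hu_+$. Lemma \ref{lem:lip} with $t_0\to\infty$ gives $\|\delta_hu\|_{S([0,\infty))}\le C\|D_hu_+\|_2$. Set $\rho_T(h)=\|\delta_hF(u)\|_{L^2([T,\infty);L^{q'})}$. By \eqref{spec} and dominated convergence,
\[
\eps_T:=\int_0^\infty\rho_T(h)^2\,\frac{dh}{h^2}\to0\qquad(T\to\infty).
\]
By Lemma \ref{lem:str}, $\|\delta_h(u-w)(t)\|_2\le C\rho_T(h)$ for $t\ge T$.

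Let $y=u-w-H^{-1}F(u)$. Duhamel's formula on $[t,t+h]$ can be written as
\[
D_hy(t)=\delta_h(u-w)(t)-i\int_0^he^{-i(h-s)H}\bigl(F(u(t+s))-F(u(t))\bigr)ds .
\]
Apply Lemma \ref{lem:str} to the last term and average in $t$:
\[
\frac1T\int_T^{2T}\!\!\int_0^T\|D_hy(t)\|_2^2\,\frac{dh}{h^2}\,dt\le C\eps_T+\frac CT\int_0^T\!\!\int_0^h\rho_T(s)^2\,ds\,\frac{dh}{h^2}\le C\eps_T .
\]
Since also $\int_T^{2T}\Lambda(u)\to0$, there are $t_T\in[T,2T]$ at which both $\int_0^T\|D_hy\|_2^2h^{-2}dh$ and $T\Lambda(u)$ tend to $0$. For the remaining values of $h$, we have at these times
\[
\int_T^\infty\|D_h(u-w)\|_2^2\,\frac{dh}{h^2}\le\frac8T\|u-e^{-itH}u_0\|_2^2+2\int_T^\infty\|D_h(u_0-u_+)\|_2^2\,\frac{dh}{h^2},
\]
which tends to $0$ by \eqref{ot} and \eqref{spec}. So \eqref{spec} gives, at $t=t_T$,
\begin{equation}\label{last}
\|u-w\|_H\le\|H^{-1}F(u)\|_H+o(1)\le C_S\|u\|_q^{p+1}+o(1).
\end{equation}

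By the definition of $\Lambda$ and by \eqref{ot}, at the same times
\[
\|u\|_q\le\eta_0+\|e^{-itH}u_0\|_q+\bigl(\Lambda(u)\|u-e^{-itH}u_0\|_2^2\bigr)^{1/q}=\eta_0+o(1).
\]
Since $\|w\|_q\to0$, \eqref{last} and the choice of $\eta_0$ give $\|u\|_q\le\frac14\|u\|_q+o(1)$. Hence $\|(u-w)(t_T)\|_H\to0$ and $E_H(u)=\frac12\|u_+\|_H^2$.

Finally, $e^{itH}(u-w)\wto0$ and $\|w\|_q\to0$ imply $E_H(u)=\frac12\|u_+\|_H^2+E_H(u-w)+o(1)$ as $t\to\infty$. So $E_H(u-w)\to0$. By \eqref{small} and a continuity argument starting from $t_T$, $\|u-w\|_H\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:virial}]
The first identity follows by pairing the equation with $\psi_Ru\in\dot H^1$. For the second, by \eqref{strongk} and dominated convergence it suffices to prove the integrated identity for the approximations $u=u^k$.

Let $\Phi_s$ be the flow of $b=\nabla\psi_R$, and put $\Theta_sf=(\det D\Phi_s)^{1/2}f\circ\Phi_s$. This group is unitary on $L^2$ and strongly continuous on $\dot H^1$. The operators $Z_s=(\Theta_s-\Theta_{-s})/(2s)$ are skew-symmetric and take values in functions supported in a fixed ball. For $f\in\dot H^1$ we have $Z_sf\to Zf:=b\cdot\nabla f+\frac12(\dv b)f$ in $L^2$, and $M_R(f)=2\langle Zf,if\rangle$. The equation gives
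\[
\tfrac d{dt}\,2\langle Z_su,iu\rangle=4\langle Z_su,\la u-F_k(u)\rangle .
\]

Put $\mathfrak a_s(f,g)=\langle\la\Theta_sf,\Theta_sg\rangle$. Near the origin $\Phi_s$ is a dilation. So a change of variables shows that $s\mapsto\mathfrak a_s$ is differentiable in the norm of bilinear forms on $\dot H^1$. As $s\to0$,
\begin{multline*}
4\langle Z_su,\la u\rangle=\tfrac2s(\mathfrak a_s-\mathfrak a_0)(u,\Theta_{-s}u)\\
\to\int4\nabla^2\psi_R(\nabla u,\nabla\bar u)-\Delta^2\psi_R|u|^2+4a\frac{x\cdot\nabla\psi_R}{|x|^4}|u|^2 .
\end{multline*}
Since $F_k(u)\in L^2_{loc}$, we also have
\[
4\langle Z_su,F_k(u)\rangle\to4\langle Zu,F_k(u)\rangle=4\int\Delta\psi_R\bigl(\tfrac12F_k(u)\bar u-P_k(u)\bigr).
\]
All terms are bounded uniformly in $s$ on compact time intervals, so we may pass to the limit in the integrated identity. As $k\to\infty$, the last expression tends to $\frac4d\int\Delta\psi_R|u|^q$.
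\end{proof}

\end{document}
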